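\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ball}{\mathsf B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Schr\"odinger equations on infinite graphs]{The optimal transport Schr\"odinger equation on infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Schr\"odinger equations; Optimal transport; Fisher information; Infinite graphs; Non-uniqueness.}

\begin{abstract}
Chow, Li and Zhou derived a Schr\"odinger equation on a finite graph from discrete optimal transport, and proved that it has a unique global solution which conserves mass and energy. We remove the assumption that the graph is finite. On every connected graph of bounded weighted degree, all data of finite energy have a global solution which conserves mass. For slowly decaying data the solution is unique and conserves energy, and on graphs of subquadratic growth this holds for generic data. It does not hold for all data. On each lattice $\Z^d$ there is a standing wave from which a continuum of solutions start, all conserving both mass and energy. On $\Z$, data with this kind of non-uniqueness are dense.
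\end{abstract}
\maketitle

\section{Introduction}
The Schr\"odinger equation of Chow, Li and Zhou \cite{CLZ} on a weighted graph $G=(V,E,\omega)$ is the Hamiltonian system\footnote{Our sign in the continuity equation is that of the symplectic form in \cite{CLZ}, which is also used in \cite{CDZ}.}
\begin{equation}\label{ham}
\frac{d\rho_j}{dt}=\frac{\partial\cH}{\partial S_j},\qquad \frac{dS_j}{dt}=-\frac{\partial\cH}{\partial\rho_j},
\end{equation}
with the energy
\[
\cH=\sum_{\{j,l\}\in E}\omega_{jl}\frac{\rho_j+\rho_l}{2}\Big[\frac12(S_j-S_l)^2+\frac{h^2}{8}(\log\rho_j-\log\rho_l)^2\Big]+\cV+\mathcal W .
\]
Here $\rho$ is a positive probability density, $S$ is a real phase, $\cV=\sum_j\mathbb V_j\rho_j$ and $\mathcal W=\frac12\sum_{j,k}\mathbb W_{jk}\rho_j\rho_k$. The system comes from Nelson's variational principle \cite{Nelson}. The first term in the bracket gives the discrete Wasserstein metric, and the second gives the Fisher information.

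Put $z_j=\log\Psi_j=\frac12\log\rho_j+iS_j/h$. After multiplying time by $h/4$, and the potentials and the energy by $4/h^2$, we can write \eqref{ham} as
\begin{equation}\label{eq}
i\dot z_j=\sum_{l\sim j}\omega_{jl}F(z_l-z_j)+\Phi_j,\qquad F(w)=|w|^2-(1+e^{2\re w})w,
\end{equation}
where $\rho_j=e^{2\re z_j}$ and $\Phi_j=\mathbb V_j+\sum_k\mathbb W_{jk}\rho_k$. The energy becomes
\[
\cH=\cK+\cV+\mathcal W,\qquad \cK(z)=\sum_{\{j,l\}\in E}\omega_{jl}(\rho_j+\rho_l)|z_j-z_l|^2 .
\]

The well-posedness theorem of \cite{CLZ}, recalled below as Theorem \ref{finite}, says that on a finite connected graph every datum has a unique global solution, and that mass and energy are conserved. Cui, Dieci and Zhou \cite{CDZ} allowed other means on the edges and found explicit lower bounds for the density. Cui, Liu and Zhou \cite{CLiuZ} added noise. These results rest on one fact: on a finite graph, a bound on the Fisher information keeps $\rho$ in a compact subset of the open simplex. We know of no result for infinite graphs.

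Yet the natural discretization of $\R^d$ is the infinite lattice $\Z^d$. There a probability density tends to zero at infinity, and the energy no longer bounds the Lipschitz constant of \eqref{eq}. One would like the theorem of \cite{CLZ} to remain true for all data of finite energy. We prove a large part of this statement and disprove the rest. Let $G$ be connected and locally finite, with bounded weighted degree.
\begin{itemize}
\item Every datum of finite energy has a global solution which conserves mass and whose energy never exceeds its initial value (Theorem \ref{exist}).
\item Suppose that the gradients of the datum and of the potentials vanish at infinity, and that $\rho_j\ge c_0(1+|j|)^{-\gamma}$ with $\gamma<2$, where $|j|$ is the distance to a fixed vertex. Then the solution is unique among all solutions of finite energy, and it conserves energy (Theorem \ref{unique}). This contains the finite case. On graphs of subquadratic growth, uniqueness and conservation hold for a residual set of data (Corollary \ref{generic}).
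\item On $\Z^d$, $d\ge1$, both uniqueness and conservation of energy fail, even without potentials. Requiring exact conservation of mass and energy does not restore uniqueness. On $\Z$ the failure occurs for a dense set of data (Theorem \ref{wild}).
\end{itemize}
Thus on $\Z$ the theorem of \cite{CLZ} is true for generic data and false for a dense set of data.

Several of our tools have precedents. Finite volume approximation is standard for infinite oscillator systems \cite{LLL}. Generic uniqueness by a category argument goes back to Orlicz \cite{Orlicz}; see \cite{SQG} for a recent result on a fluid equation. Our counterexample solves the equation outward in space, like Tychonoff's example for the heat equation \cite{Tychonoff}, and it recovers lost derivatives by smoothing, following Nash \cite{Nash}. Its statement is modelled on the wild data of the Euler equations \cite{DS,SW}. Non-uniqueness is also known for dyadic fluid models \cite{FK,Palasek}, and for the continuous Madelung system in the presence of vacuum \cite{MS}. In our solutions the density is positive at every vertex, and the non-uniqueness enters from infinity.

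Section 2 exhibits the standing waves behind the counterexample, and Section 3 reviews the finite case. Existence, uniqueness and non-uniqueness are proved in Sections 4, 5 and 6. Two examples follow in Section 7.

\section{Why are infinite graphs different?}
Take $G=\Z$ with unit weights and no potentials. For real $a$, let
\[
f(a)=F(-a)=a^2+a(1+e^{-2a}),\qquad c(a)=4\cosh^2a .
\]
Then $f(a)-f(-a)=ac(a)$, and $f$ is a bijection of $[0,\infty)$ with $f'\ge1$ there. Given $a_0^+,a_0^->0$, define
\begin{equation}\label{rec}
\nu=f(a_0^+)+f(a_0^-),\qquad f(a^\pm_{j+1})=\nu-f(-a_j^\pm),\quad j\ge0 .
\end{equation}

\begin{theorem}\label{standing}
There is a real sequence $u$ with $u_{\pm(j+1)}-u_{\pm j}=-a_j^\pm$ and $\sum_je^{2u_j}=1$. The function $z_j(t)=u_j-i\nu t$ solves \eqref{eq} and has energy $\nu$.
\end{theorem}

\begin{proof}
For $a\ge0$ we have $-f(-a)-f(a)=2a\sinh2a-2a^2\ge0$. Hence $f(a^\pm_{j+1})\ge\nu+f(a_j^\pm)$, so $a_j^\pm\to\infty$ and $u$ can be normalized. The relations \eqref{rec} are exactly \eqref{eq}. Multiply \eqref{eq} by $\rho_j$ and sum over $\Lambda=[-m,n]$. For $w=z_l-z_j$ we have $\rho_jF(w)+\rho_lF(-w)=(\rho_j+\rho_l)|w|^2$, and therefore
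\begin{equation}\label{swenergy}
\cK_\Lambda+\rho_nf(a_n^+)+\rho_{-m}f(a_m^-)=\nu\sum_{j\in\Lambda}\rho_j ,
\end{equation}
where $\cK_\Lambda$ counts only the edges in $\Lambda$. Thus $\cK\le\nu$. It follows that $\rho_{\pm n}(a_n^\pm)^2\to0$, so the boundary terms tend to zero and $\cK=\nu$.
\end{proof}

On a finite graph without potentials, the only standing wave is the ground state \cite{CLZ}. On $\Z$ there are standing waves of every positive energy. In them each vertex is held in place by the next one, which acts as a very large potential. The support for this wall comes from infinity, and in Section 6 we show that it can be moved.

\section{Review of the finite case}
\begin{theorem}[{\cite[Section 5]{CLZ}}]\label{finite}
Let $G$ be finite and connected, $\mathbb V$ a real vector and $\mathbb W$ a real symmetric matrix. For every datum of mass one, \eqref{eq} has a unique solution for all real $t$. It conserves the mass and $\cH$.
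\end{theorem}

Negative times are covered by the symmetry $z(t)\mapsto\overline{z(-t)}$. Equation \eqref{eq} reads $i\rho_j\dot z_j=\partial\cH/\partial\bar z_j$. So if $\mathbb V$ depends on time, then on a finite graph
\begin{equation}\label{work}
\frac{d\cH}{dt}=\sum_j\rho_j\dot{\mathbb V}_j .
\end{equation}
We shall also use two facts that hold on any graph:
\begin{equation}\label{cont}
\dot\rho_j=2\sum_{l\sim j}\omega_{jl}(\rho_j+\rho_l)\im(z_j-z_l),\qquad
\sum_{l\sim j}\omega_{jl}|z_j-z_l|^2\le\frac{\cK}{\rho_j}.
\end{equation}
The second one carries a lower bound on the density from a vertex to its neighbors, which is the mechanism behind Theorem \ref{finite}.

\section{The equation on an infinite graph}
From now on $G$ is connected and locally finite, and $\sum_l\omega_{jl}\le D$ for all $j$. The potential $\mathbb V$ is bounded below, and $\mathbb W$ is bounded and symmetric. Adding a constant $\alpha$ to $\mathbb V$ changes $z$ to $z-i\alpha t$, so we assume $\mathbb V\ge0$. We fix a vertex $o$, write $|j|$ for the number of edges between $o$ and $j$, and denote balls by $\Ball(x,R)$. The energy space is
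\[
X=\Big\{z\in\mathbb C^V:\ \sum_j\rho_j=1,\ \ \cK(z)+\cV(z)<\infty\Big\}.
\]

\begin{definition}
A \emph{solution} on an interval is a family of $C^1$ functions $z_j$ which satisfy \eqref{eq} and for which $\sum_j\rho_j+\cK+\cV$ is bounded on compact subintervals.
\end{definition}

\begin{theorem}[Global existence]\label{exist}
Every solution conserves mass. For every $z^0\in X$ there is a solution on $\R$ with $z(0)=z^0$ and $\cH(z(t))\le\cH(z^0)$ for all $t$.
\end{theorem}

Let $\chi^R_j=(1-|j|/R)_+$. Suppose that $\cK\le A$ and that the mass is at most $m$. By \eqref{cont} and the Cauchy--Schwarz inequality,
\begin{equation}\label{tight}
\Big|\frac d{dt}\sum_j\chi_j^R\rho_j\Big|
\le\frac2R\sum_{\{j,l\}\in E}\omega_{jl}(\rho_j+\rho_l)|z_j-z_l|\le\frac{2\sqrt{ADm}}{R}.
\end{equation}
Letting $R\to\infty$ shows that mass is conserved. For existence we need a compactness lemma.

\begin{lemma}\label{compact}
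Let $z^n$ be solutions on $[-T,T]$ of mass one with $\cK+\cV\le A$, either all on $G$ or on the subgraphs induced by $\Ball(o,n)$. Suppose that $z^n(0)\to z^0\in X$ at each vertex. Then a subsequence converges at each vertex, uniformly in time, to a solution $z$ on $G$. Along it, $\cH(z(t))\le\liminf\cH(z^n(t_n))$ whenever $t_n\to t$.
\end{lemma}

\begin{proof}
By Scheff\'e's lemma, $\rho^n(0)\to\rho^0$ in $\ell^1$. By \eqref{tight}, the densities $\rho^n(t)$ are tight, uniformly in $n$ and $t$. In particular there is a fixed finite ball which always contains a vertex with density above a fixed positive constant. Applying the second formula in \eqref{cont} along paths, we find that each $\rho_j^n$ is bounded below and each difference $z^n_j-z^n_l$ is bounded, uniformly in $n$ and $t$. By \eqref{eq}, each $\dot z^n_j$ is bounded.

The Arzel\`a--Ascoli theorem gives a convergent subsequence, and tightness gives $\rho^n\to\rho$ in $C([-T,T];\ell^1)$. So we can pass to the limit in the integrated form of \eqref{eq} and in $\mathcal W$. Fatou's lemma handles $\cK+\cV$.
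\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Restrict $z^0$ to $\Ball(o,n)$, normalize its mass, and apply Theorem \ref{finite}. The conserved energies of these solutions tend to $\cH(z^0)$, and $\cK+\cV\le\cH+\frac12\sup|\mathbb W_{jk}|$. Now use Lemma \ref{compact} and a diagonal argument in $T$.
\end{proof}

\section{Uniqueness and conservation of energy}
We write $\nabla y$ for the differences of a function $y$ along edges, and $\nabla y\to0$ if they vanish at infinity. In this section we assume
\begin{equation}\label{pot}
\nabla\mathbb V\to0,\qquad \nabla\mathbb W_{\cdot\,k}\to0\quad\text{for each fixed }k .
\end{equation}
We call $z\in X$ \emph{slowly decaying} if $\nabla z\to0$ and $\rho_j\ge c_0(1+|j|)^{-\gamma}$ for some $c_0>0$ and $\gamma\in(0,2)$.

\begin{theorem}[Global well-posedness]\label{unique}
A slowly decaying datum has exactly one solution on each interval containing $0$. This solution conserves mass and energy, and is slowly decaying at all times.
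\end{theorem}

\begin{remark}
No smallness is required, and the competing solutions need not satisfy an energy inequality. On a finite graph all the hypotheses hold automatically.
\end{remark}

The point is that a disturbance of bounded energy crosses a region of density $\epsilon$ with speed at most of order $\epsilon^{-1/2}\log(1/\epsilon)$. If $\gamma<2$, nothing can reach infinity, or arrive from it, in finite time.

\begin{lemma}\label{speed}
There are $c_1,C_1>0$, depending only on $A$ and $D$, with the following property. Let $0<\epsilon\le\delta\le1/5$ and $0<\tau\le c_1\sqrt\epsilon$. Let $z$ be a solution on $J=[t_0,t_0+\tau]$ of mass one with $\cK\le A$. Suppose that on $\Ball(x,R)$ we have $\rho(t_0)\ge\epsilon$, $|\nabla z(t_0)|\le\delta$, and $|\nabla\Phi|\le\delta$ throughout $J$. Then on $\Ball(x,R-C_1\log(1/\epsilon))$, throughout $J$,
\[
|\nabla z|\le(1+C_1\tau)\delta,\qquad|\re\dot z|\le C_1\delta .
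\]
\end{lemma}

\begin{proof}
Step 1: the density. Let $r_k$ be the supremum of $\rho_j(t)/\rho_j(t_0)$ over $t\in J$ and $j\in\Ball(x,R-k)$, so that $r_0\le1/\epsilon$. At time $t_0$, neighboring densities have ratio at most $3$. For $j\in\Ball(x,R-k-1)$, \eqref{cont} therefore gives
\[
|\dot\rho_j|\le2\sqrt A\Big(\sum_l\omega_{jl}(\rho_j+\rho_l)\Big)^{1/2}\le4\sqrt{ADr_k\rho_j(t_0)} .
\]
If $c_1$ is small, then $|\rho_j(t)/\rho_j(t_0)-1|\le\frac14\sqrt{r_k}$. Hence $r_{k+1}\le\frac98+\frac18r_k$, and $r_k\le2$ after $O(\log(1/\epsilon))$ steps. So $\frac12\le\rho_j(t)/\rho_j(t_0)\le\frac32$ on a ball of radius $R'=R-O(\log(1/\epsilon))$. On this ball $\rho\ge\epsilon/2$, neighboring densities have ratio at most $9$, and $|F(w)|\le10|w|+|w|^2$ on every edge.

Step 2: the gradient. For $j\in\Ball(x,R'-1)$, \eqref{cont} gives $\sum_l\omega_{jl}|z_l-z_j|^2\le2A/\epsilon$, and hence $\sum_l\omega_{jl}|z_l-z_j|\le\sqrt{2AD/\epsilon}$. Thus
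\[
\Big|\sum_l\omega_{jl}F(z_l-z_j)\Big|\le C\min\Big\{\epsilon^{-1},\ \epsilon^{-1/2}\max_{l\sim j}|z_l-z_j|\Big\}.
\]
Let $m_k$ be the supremum of $|\nabla z|$ over $J$ and the edges of $\Ball(x,R'-k)$. Integrating \eqref{eq}, we get $m_1\le C/\epsilon$ and, for small $c_1$,
\[
m_{k+1}\le(1+\tau)\delta+C\tau\epsilon^{-1/2}m_k\le2\delta+\tfrac12m_k .
\]
Since $\delta\ge\epsilon$, we have $m_k\le5\delta$ after $O(\log(1/\epsilon))$ steps.

Step 3. On the next smaller ball, $|\sum_l\omega_{jl}F(z_l-z_j)|\le55D\delta$. Both conclusions now follow from \eqref{eq}, because $\Phi$ is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By time reversal it suffices to consider a solution $z$ on $[0,T]$. Let $\cK\le A$ there. By \eqref{tight} and \eqref{pot}, $\nabla\Phi\to0$ uniformly in time.

Take a vertex $x$ with $|x|=2R$ large, and put $2\epsilon=c_0(1+3R)^{-\gamma}$. On $\Ball(x,R)$ we have $\rho(0)\ge2\epsilon$ and $|\nabla z(0)|,|\nabla\Phi|\le\delta_R$, where $\epsilon\le\delta_R$ and $\delta_R\to0$ as $R\to\infty$. Divide $[0,T]$ into $O(\epsilon^{-1/2})$ equal intervals of length $\tau\le c_1\sqrt\epsilon$. Apply Lemma \ref{speed} to them in turn, with $\delta=(1+C_1\tau)^k\delta_R$ on the $k$th interval. For large $R$ the hypotheses persist: $\delta\le e^{C_1T}\delta_R\le1/5$, and $\re z$ changes in total by at most $C_1Te^{C_1T}\delta_R\le\frac12\log2$. The total loss of radius is $O(R^{\gamma/2}\log R)$, which is less than $R-1$.

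Consequently $|\nabla z(t)|\le e^{C_1T}\delta_R$ on the edges at $x$, and $\rho_x(t)\ge\rho_x(0)/2$, for all $t\le T$. So $z(t)$ is slowly decaying. The remaining finitely many edges are handled by continuity, and $\nabla z$ is bounded on $[0,T]$.

Let $\tilde z$ be another solution with the same datum, and put $y(t)=\sup_j|z_j-\tilde z_j|$. Both gradients are bounded and $\mathbb V$ cancels in the difference of the equations, so $y$ is bounded. Moreover,
\[
\|\rho-\tilde\rho\|_{\ell^1}\le\sum_j(\rho_j+\tilde\rho_j)|z_j-\tilde z_j|\le2y .
\]
Hence $y(t)\le C\int_0^ty$, and $y=0$.

Thus $z$ is the solution of Theorem \ref{exist}, and $\cH(z(t))\le\cH(z(0))$. The same argument, applied to the slowly decaying datum $z(t)$, gives the reverse inequality.
\end{proof}

\subsection{Generic data}
Suppose that $\mathbb V$ is bounded. We give $X$ the metric induced by the map
\[
z\mapsto\Big(z_o,\ (\sqrt{\rho_j})_j,\ \big(\sqrt{\omega_{jl}(\rho_j+\rho_l)}\,(z_j-z_l)\big)_{j\sim l}\Big)\in\mathbb C\times\ell^2\times\ell^2 .
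\]
A Cauchy sequence converges at $o$, and then at every vertex by induction along paths. So $X$ is complete. Convergence in $X$ means pointwise convergence together with convergence of $\cK$, and $\cH$ is continuous on $X$.

\begin{corollary}\label{generic}
Assume \eqref{pot}, that $\mathbb V$ is bounded, and that $\mu_j=(1+|j|)^{-\gamma}$ is summable for some $\gamma\in(0,2)$. Then the data which have a unique solution, conserving mass and energy, contain a dense $G_\delta$ subset of $X$.
\end{corollary}

\begin{proof}
We first show that slowly decaying data are dense. Let $z=u+i\theta\in X$. By truncation and dominated convergence, we may assume that $\theta$ is bounded. Define $\tilde z=\tilde u+i\tilde\theta$ by
\[
\tilde u_j=\max\big\{u_j-(|j|-N)_+,\ \tfrac12\log(\mu_j/N)\big\},\qquad\tilde\theta_j=\theta_j\mathbf 1_{|j|\le N}.
\]
Outside a finite set, $\tilde z=\frac12\log(\mu/N)$. So $\tilde z$ is slowly decaying once its mass is normalized. As $N\to\infty$, the mass tends to $1$ and $\tilde z\to z$ pointwise.

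The quantity $(e^{2x}+e^{2y})(x-y)^2$ decreases when the smaller of $x,y$ moves toward the larger. Hence $\cK$ of the maximum of two real functions is at most the sum of their values of $\cK$. Using also $\tilde\rho\le\rho+\mu/N$ and the bound on $\theta$, we get
\[
\cK(\tilde z)\le\cK(z)+C\Big(\frac1N+\sum_{|j|\ge N}\rho_j+\cK(z)-\cK_{\Ball(o,N)}(z)\Big).
\]
With Fatou's lemma, this proves density.

Let $\mathcal U_m$ consist of the data $z^0$ with the following property. Any two solutions $z,\tilde z$ on $[-m,m]$, with datum $z^0$ and $\cK\le m$, satisfy
\[
|z_j(t)-\tilde z_j(t)|<1/m,\qquad\cH(z(t))>\cH(z^0)-1/m\qquad\text{for }|j|,|t|\le m .
\]
By Lemma \ref{compact} the complement of $\mathcal U_m$ is closed, and by Theorem \ref{unique} the set $\mathcal U_m$ is dense. By Baire's theorem, $\bigcap_m\mathcal U_m$ is a dense $G_\delta$ set. Every solution on a compact interval extends to $\R$ with bounded $\cK$, by Theorem \ref{exist}. So a datum in $\bigcap_m\mathcal U_m$ has only one solution, and its energy is never below $\cH(z^0)$. By Theorem \ref{exist} it is never above.
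\end{proof}

\section{Non-uniqueness}
In this section the weights equal $1$ and $\mathbb V=\mathbb W=0$.

\begin{definition}
A datum $z^0\in X$ is \emph{wild on $[0,T]$} if it is the initial value of
\begin{itemize}
\item a continuum of solutions on $[0,T]$, with pairwise different densities, which conserve both mass and energy;
\item a solution on $[0,T]$ with strictly increasing energy, and one with strictly decreasing energy.
\end{itemize}
\end{definition}

\begin{theorem}\label{wild}
\begin{itemize}
\item[(i)] For every $d\ge1$ there is a standing wave on $\Z^d$ whose initial value is wild on every interval $[0,T]$.
\item[(ii)] On $\Z$, the data which are wild on some interval $[0,T]$ are dense in $X$.
\end{itemize}
\end{theorem}

We start from a finite chain driven by large potentials at its two ends. We then replace these potentials by actual vertices, one at a time. The two ends have interlaced scales. This lets the end with the larger scale cancel exactly the error in energy made at the other end.

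\subsection{Driven chains}
Let $\Lambda\ni0$ be an interval of $\Z$ with $n\ge3$ edges, whose end points are labelled $x_1,x_2$ in either order. A \emph{chain} on $[0,T]$ is a solution of mass one of \eqref{eq} on the finite graph $\Lambda$, with real $C^1$ potentials $P_\sigma(t)$ at $x_\sigma$, $\sigma=1,2$, and no other potential.

Let $w$ be the vector of the differences of $z$ along the edges, and let $\|\cdot\|$ be the $\ell^1$ norm. Since the mass is one, the densities are functions of $w$, and
\begin{equation}\label{loglip}
|\log\rho_j(w)-\log\rho_j(w')|\le2\|w-w'\| .
\end{equation}
The vector $w$ solves a closed system $\dot w=Z(w,P_1,P_2)$. Conversely, a solution of this system determines a chain once $\im z_0(0)$ is given; we keep this number fixed. The energy of the chain is
\[
H(t)=\cE(w,P_1,P_2):=\cK_\Lambda(w)+P_1\rho_{x_1}(w)+P_2\rho_{x_2}(w).
\]
By \eqref{work},
\begin{equation}\label{power}
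\nabla_w\cE\cdot Z=0,\qquad\dot H=\rho_{x_1}\dot P_1+\rho_{x_2}\dot P_2 .
\end{equation}

Let $x_\sigma,y_\sigma,y'_\sigma$ be the first three vertices counted from the end $\sigma$. Write
\[
z_{x_\sigma}-z_{y_\sigma}=-a_\sigma+ip_\sigma,\qquad F_\sigma=F(z_{y'_\sigma}-z_{y_\sigma}).
\]
Subtracting the equations at $x_\sigma$ and $y_\sigma$ gives
\begin{equation}\label{end}
\dot a_\sigma=-c(a_\sigma)p_\sigma+\im F_\sigma,\qquad
\dot p_\sigma=a_\sigma c(a_\sigma)-P_\sigma+\re F_\sigma .
\end{equation}
The differences along the other edges form a vector $w_{\rm in}$. Its equation does not contain $P_1$ or $P_2$. It contains the end edges only through $F(-a_\sigma+ip_\sigma)$.

Let $L\ge5$ be an absolute constant, to be fixed below. A chain is \emph{$(s,r)$-admissible} if on $[0,T]$
\begin{itemize}
\item[(A1)] $n+\|w_{\rm in}\|\le s$;
\item[(A2)] $Ls\le a_1\le r$ and $8Lr\le a_2\le e^s$;
\item[(A3)] $T$, $|\dot a_\sigma|+|\dot p_\sigma|$ and $|\rho_{x_\sigma}\dot P_\sigma|$ are at most $e^s$.
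\end{itemize}

A wave of Theorem \ref{standing}, restricted to $[-m,m']$ and normalized, is a chain with end potentials $f(a_m^-)$ and $f(a_{m'}^+)$. We call it a \emph{piece} of the wave. By \eqref{swenergy}, every piece has energy $\nu$.

\subsection{Adding one vertex}
Put $\phi(t)=t^3/(6(1+T)^3)$. This function and its first three derivatives are bounded by $1$ on $[0,T]$.

\begin{lemma}\label{step}
There are absolute constants $L$ and $s_0$ with the following property. Consider an $(s,r)$-admissible chain with $s\ge s_0$. Let $\eta=\exp(-e^{Ls}/2)$, $\beta\in\{0,1\}$ and $\lambda\in[-1,1]$. Then there is a $(7r,2e^s)$-admissible chain on $[0,T]$ with one more vertex $x^*$ beyond $x_1$. Its first end is $x_2$, its second end is $x^*$, and:
\begin{itemize}
\item[(a)] its energy is $\widehat H(t)=H(t)+\lambda\eta t/(1+T)$;
\item[(b)] its differences $\hat w$ on the old edges satisfy $\hat w(0)=w(0)$ and $\|\hat w-w\|\le\eta^{1/2}$;
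\item[(c)] its difference on the new edge is $-b+iq$, where $e^{-2b}\le\eta$ and $b=\bar b+\beta\eta\phi$, with $\bar b$ independent of $\beta$ and $\lambda$;
\item[(d)] its state and potentials at time $0$ depend only on those of the old chain at time $0$;
\item[(e)] if the old chain is a piece of a standing wave and $\beta=\lambda=0$, then the new chain is a piece of the same wave.
\end{itemize}
\end{lemma}

\begin{proof}
Put $B=e^s$. The letter $C$ denotes absolute constants, independent of $L$, and $M$ denotes quantities of the form $e^{CB}$. We choose $L$ in Step 3, and take $s_0$ large in terms of $L$.

By (A1), $|F_\sigma|\le B^3$. By (A2), $e^{2a_\sigma}\ge B^{2L}$. So \eqref{end} and (A3) give
\begin{equation}\label{basic}
c(a_\sigma)|p_\sigma|\le2B^3,\qquad|p_\sigma|\le1,\qquad
\tfrac12a_\sigma e^{2a_\sigma}\le P_\sigma\le2a_\sigma e^{2a_\sigma}.
\end{equation}
The largest density is not at an end, and it is at least $1/(n+1)$. By (A1),
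\begin{equation}\label{rhoy}
e^{2a_\sigma}\rho_{x_\sigma}=\rho_{y_\sigma}\ge B^{-3}.
\end{equation}
Thus $\|w\|\le3B$, and $P_\sigma$, $H$ and all $1/\rho_j$ are at most $M$. Within distance $1$ of $w$, the first two derivatives of $Z$ and $\cE$ are $O(M)$, as long as the potentials are $O(M)$.

\medskip
Step 1: construction. Let $b_0=f^{-1}(P_1)$. From \eqref{basic}, \eqref{rhoy} and (A3),
\[
B^L\le b_0\le\sqrt{2r}\,e^r,\qquad|\dot b_0|\le|\dot P_1|\le B^4e^{2r}\le e^{3r}.
\]
Extend $b_0$ by $b_0(0)$ for $t<0$. Fix a smooth probability density $\varphi$ with compact support in $(0,1)$, and put
\[
\bar b(t)=\int b_0(t-\eta\tau)\varphi(\tau)\,d\tau,\qquad b=\bar b+\beta\eta\phi .
\]
Since $r\le B$, we obtain
\begin{equation}\label{b}
\begin{gathered}
|b-b_0|\le M\eta,\qquad B^L-1\le b\le e^{2r},\qquad e^{-2b}\le C\eta^4,\\
|\dot b|\le e^{3r}+1,\qquad|\ddot b|\le M\eta^{-1},\qquad|\dddot b|\le M\eta^{-2}.
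\end{gathered}
\end{equation}

Write $\hat F=F(\hat a_1-i\hat p_1)$. The two equations \eqref{end} for the new edge are equivalent to
\begin{equation}\label{q}
q=\frac{\im\hat F-\dot b}{c(b)},\qquad P^*=bc(b)+\re\hat F-\dot q ,
\end{equation}
where $P^*$ is the potential at $x^*$. We take \eqref{q} as the definition of $q$ and $P^*$.

The old edges must obey the old equations, with $P_2$ replaced by a new potential $\widehat P_2$, and with $P_1$ replaced in the equation at $x_1$ by the complex number
\[
F(-b+iq)=f(b)+q^2-i(1+e^{-2b})q .
\]
The resulting equations for $\hat a_1$ and $\hat p_1$ do not contain $\widehat P_2$. Using them to evaluate $\dot q$, we express $P^*$ as a smooth function of $(t,\hat w)$. Finally, we define $\widehat P_2$ as a function of $(t,\hat w)$ by requiring that the energy of the longer chain be $\widehat H(t)$. This is a linear equation for $\widehat P_2$ with a positive coefficient.

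We have obtained a closed system for $\hat w$ with $C^1$ right hand side, and we solve it with $\hat w(0)=w(0)$. As long as the solution exists, it defines a chain satisfying (a) and (c). Property (d) holds because $b(0)=b_0(0)$, $\dot b(0)=\ddot b(0)=0$ and $\widehat H(0)=H(0)$. In the situation of (e), the longer piece of the wave has the prescribed $b$ and the prescribed energy $\nu$. So it is the solution of our system.

\medskip
Step 2: comparison with the old system. Suppose that $\|\hat w-w\|\le1$. Differentiating \eqref{q}, and using \eqref{b} and the equations for $\hat a_1$, $\hat p_1$ and $\hat w_{\rm in}$, we find successively
\begin{equation}\label{qsmall}
|q|\le M\eta^4,\qquad|\dot q|\le M\eta^3,\qquad|\ddot q|\le M\eta^2 .
\end{equation}
In particular, $F(-b+iq)=P_1+O(M\eta)$.

Let $\hat\rho_j=\rho_j(\hat w)$ be the densities normalized on the old interval. The definition of $\widehat P_2$ reads
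\[
(1+\hat\rho_{x_1}e^{-2b})\widehat H=\cK_\Lambda(\hat w)+\widehat P_2\hat\rho_{x_2}
+\hat\rho_{x_1}\big[(1+e^{-2b})(b^2+q^2)+e^{-2b}P^*\big].
\]
Since $e^{-2b}c(b)=(1+e^{-2b})^2$, the bracket equals $b^2+b+O(M\eta)=P_1+O(M\eta)$. Define the $C^1$ function $U(t)$ by
\[
\cE(\hat w,P_1,U)=H .
\]
Then $U(0)=P_2(0)$, $|U|\le M$ and $\widehat P_2=U+O(M\eta)$. Therefore
\begin{equation}\label{approx}
\dot{\hat w}=Z(\hat w,P_1,U)+O(M\eta),\qquad
\hat\rho_{x_1}\dot P_1+\hat\rho_{x_2}\dot U=\dot H+O(M\eta).
\end{equation}
The second formula comes from differentiating the definition of $U$ and using $\nabla_w\cE\cdot Z=0$.

\medskip
Step 3: stability. The Lipschitz constant of $Z$ is too large for a direct use of Gronwall's lemma. However, its large part is a rotation on each end edge. Let $\kappa(a)=1+2a\tanh a$, so that $(ac(a))'=c(a)\kappa(a)$. Write $c_\sigma=c(a_\sigma)$ and $\kappa_\sigma=\kappa(a_\sigma)$, and set
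\[
v_1=0,\qquad v_2=\frac{U-P_2}{c_2\kappa_2},\qquad
\xi_\sigma=\hat a_\sigma-a_\sigma-v_\sigma,\qquad\pi_\sigma=\hat p_\sigma-p_\sigma .
\]
With $|\cdot|$ the Euclidean norm, define
\[
Y^2=|\hat w_{\rm in}-w_{\rm in}|^2+v_2^2+\sum_\sigma(\kappa_\sigma\xi_\sigma^2+\pi_\sigma^2).
\]
Then $Y(0)=0$ and $\|\hat w-w\|\le CBY$. We work on the maximal interval on which $Y\le\eta^{1/2}$. There the quadratic Taylor remainders are $O(MY^2)=O(M\eta)$. Let $\mathcal R$ denote any term of size $O(B^CY+M\eta)$.

The derivative of $F$ is $O(B^3)$ at the inner differences, in either orientation, and it is $O(B)$ at $-a_\sigma+ip_\sigma$. Hence
\[
\frac d{dt}(\hat w_{\rm in}-w_{\rm in})=\mathcal R .
\]
Next, subtract the second formula in \eqref{power} from the second formula in \eqref{approx}:
\[
\hat\rho_{x_2}(\dot U-\dot P_2)=-\sum_\sigma\Big(\frac{\hat\rho_{x_\sigma}}{\rho_{x_\sigma}}-1\Big)\rho_{x_\sigma}\dot P_\sigma+O(M\eta).
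\]
The right hand side is of type $\mathcal R$, by \eqref{loglip} and (A3). By \eqref{rhoy}, $c_2\kappa_2\hat\rho_{x_2}\ge\frac12B^{-3}$. Also $|\frac d{dt}\log(c_2\kappa_2)|\le C|\dot a_2|\le CB$. It follows that
\[
\dot v_2=\mathcal R .
\]
Finally, we linearize \eqref{end}. By \eqref{basic}, $|c'(a_\sigma)p_\sigma|\le4B^3$. The change of potential is $c_\sigma\kappa_\sigma v_\sigma$. We obtain
\[
\dot\xi_\sigma=-c_\sigma\pi_\sigma+\mathcal R,\qquad
\dot\pi_\sigma=c_\sigma\kappa_\sigma\xi_\sigma+\mathcal R .
\]
The terms containing $c_\sigma$ cancel in $\frac d{dt}(\kappa_\sigma\xi_\sigma^2+\pi_\sigma^2)$. Since $1\le\kappa_\sigma\le3B$ and $|\dot\kappa_\sigma|\le CB$, we arrive at
\[
\frac d{dt}Y^2\le B^CY^2+M\eta Y .
\]
As $T\le B$, this gives $Y\le\eta\exp(B^{C_0})$ with an absolute constant $C_0$. Fix $L\ge\max\{5,C_0+1\}$. Then $Y\le\eta^{3/4}$, so the solution exists on all of $[0,T]$. By \eqref{approx},
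\[
\|\hat w-w\|+\|\dot{\hat w}-\dot w\|\le M\eta^{3/4}\le\eta^{1/2}.
\]
This proves (b).

\medskip
Step 4: admissibility. We check (A1)--(A3) with $s'=7r$ and $r'=2B$. The old first end edge is now an inner edge, so the left side of (A1) is at most $s+r+3\le7r$. Condition (A2) holds because
\[
7Lr\le\hat a_2\le2B,\qquad16LB\le B^L-1\le b\le e^{7r}.
\]
The bounds on the derivatives of the two end edges follow from Step 3, \eqref{b} and \eqref{qsmall}. The density at $x^*$ is at most $e^{-2b}$, and $\dot P^*=c(b)\kappa(b)\dot b+O(M)$. Hence
\[
|\rho_{x^*}\dot P^*|\le12b|\dot b|+1\le e^{6r}.
\]
By \eqref{power} for both chains, the corresponding term at $x_2$ is at most $|\frac d{dt}\widehat H|+e^{6r}\le2B+1+e^{6r}\le e^{7r}$.
\end{proof}

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem \ref{wild}]
Step 1: an admissible chain with $s\ge s_0$ and constant energy $H$ produces a wild datum on $\Z$.

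Apply Lemma \ref{step} repeatedly, with parameters $\beta_k,\lambda_k$ at step $k\ge0$, and with $\lambda_k=0$ for $k\ge1$. We obtain chains $z^k$ on intervals $\Lambda_k$. The ends alternate, so $\Lambda_k\uparrow\Z$. The numbers $s_k$ and $\eta_k$ do not depend on our choices. Since $s_{k+1}\ge7Ls_k$, we have $\eta_{k+1}\le\eta_k^4$.

By (b), (c) and \eqref{loglip}, all the steps from the $k$th on change the differences on $\Lambda_k$ by at most $2\eta_k^{1/2}$ in total. They change each $\log\rho_j$, $j\in\Lambda_k$, by at most $6\eta_k^{1/2}$. So the differences and the densities converge uniformly in time. By the equation at the vertex $0$, so do the phases. The limit $z$ satisfies \eqref{eq} on $\Z$ and has mass one, and
\[
\cK_{\Lambda_k}(z)-\cK_{\Lambda_k}(z^k)=O(e^{2s_k}\eta_k^{1/2})\to0 .
\]
For the $k$th chain, $\rho_{y_\sigma}a_\sigma^2\le H+1$, so \eqref{basic} gives
\[
0\le P_\sigma\rho_{x_\sigma}\le2a_\sigma\rho_{y_\sigma}\le2(H+1)/a_\sigma\to0 .
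\]
Hence $z$ is a solution, with
\[
\cH(z(t))=H+\lambda_0\eta_0t/(1+T).
\]
By (d), $z(0)$ does not depend on the $\beta_k$ or on $\lambda_0$. The choices $\lambda_0=\pm1$ give strictly monotone energies.

Now take $\lambda_0=0$. Choose $k_0$ with $4\eta_{k_0}<\phi(T)$, and let $\beta_k$ be arbitrary for $k\ge k_0$ and zero before. Suppose that two such sequences first differ at step $k$. By (c), the real parts of the differences on the edge added at that step are $\eta_k\phi(T)$ apart at time $T$. The later steps move each of them by at most $2\eta_{k+1}^{1/2}\le2\eta_k^2$. So the two limits have different densities, and $z(0)$ is wild on $[0,T]$.

\medskip
Step 2: proof of (i). In Theorem \ref{standing}, take $a_0^+=\alpha$ and $a_0^-=\alpha+\log(9L)$. As $\alpha\to\infty$, \eqref{rec} gives $a_1^\pm\sim\sqrt\alpha\,e^{a_0^\pm}$. For large $\alpha$, the piece on $[-2,2]$ with $x_1=2$ is therefore $(3\alpha,a_1^+)$-admissible on $[0,1]$.

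By (e), iterating Lemma \ref{step} with $\beta=\lambda=0$ gives admissible pieces with $s_k\to\infty$. Their differences and potentials do not depend on time, so they are admissible on $[0,T]$ as soon as $e^{s_k}\ge T$. Apply Step 1 to such a piece. By (e), the wild datum that we obtain is the initial value of the standing wave $z^*$ itself.

If $z$ is any solution on $\Z$, then
\[
z_{j_1}+z^*_{j_2}+\dots+z^*_{j_d}
\]
solves \eqref{eq} on $\Z^d$, because a difference along an edge involves only one summand. It has mass one and energy $\cH(z)+(d-1)\nu$. This proves (i) in all dimensions.

\medskip
Step 3: proof of (ii). Let $z^0\in X$. Keep its differences on $[-N,N]$ and its phase at $0$. On each side attach $m$ edges with outward difference $-1$, followed by one end edge. For the end edges choose
\[
p_\sigma=0,\qquad a_1=2Ls,\qquad a_2=25L^2s,\qquad\text{where }s=5m,\quad r=3Ls .
\]
Normalize the mass, and take the constant potentials $P_\sigma=a_\sigma c(a_\sigma)+F(1)$. By \eqref{end}, $\dot a_\sigma=\dot p_\sigma=0$ at time $0$. If $m$ is large in terms of $N$ and $z^0$, then (A1)--(A3) hold strictly at time $0$. So the chain is admissible on some interval $[0,T]$. Up to the normalizing factor, its energy is
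\[
\cK_{[-N,N]}(z^0)+O(\rho^0_N+\rho^0_{-N})+O(L^4m^2e^{-2m}).
\]

Step 1 gives a wild datum with the same energy as the chain. It has the same differences as $z^0$ on $[-N,N]$, and its density falls by a factor of at least $e^2$ along each further edge. As $N,m\to\infty$, these data converge to $z^0$ pointwise and their energies converge to $\cK(z^0)$. Hence they converge to $z^0$ in $X$.
\end{proof}

\section{Examples}
\begin{example}[Gross--Pitaevskii equation]
On $\Z$, take $\mathbb V=0$ and $\mathbb W=\alpha\mathbb I$, with $\alpha$ of either sign. Then \eqref{pot} holds. The datum $\rho_j\propto(1+|j|)^{-3/2}$, $S_j=\sqrt{|j|}$ is slowly decaying, and it remains so after any change at finitely many vertices that keeps the density positive with mass one. All these data have a unique global solution, which conserves mass and energy. By Corollary \ref{generic}, so does a generic datum.
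\end{example}

\begin{example}[A standing wave]
For $a_0^\pm=1$, the recursion \eqref{rec} gives $\nu\approx4.27$, $a_1^\pm\approx2.95$, $a_2^\pm\approx32.3$ and $a_3^\pm\approx6\times10^{14}$. The density thus decays like the reciprocal of a tower of exponentials. This growth of the $a_j$ is the source of the separation of scales in Lemma \ref{step}.
\end{example}

\section{Conclusions}
The global existence and mass conservation proved in \cite{CLZ} extend to all data of finite energy on infinite graphs of bounded weighted degree. Uniqueness and conservation of energy extend to slowly decaying data, and to generic data on graphs of subquadratic growth. They cannot be extended to all data on any lattice $\Z^d$.

Three questions remain open. We do not know whether the exponent $2$ in Theorem \ref{unique} is optimal. We do not know whether uniqueness is generic on $\Z^d$ for $d\ge2$, where no probability density is slowly decaying. Finally, the solutions of Theorem \ref{wild} extend to all times by Theorem \ref{exist}, but we prove exact conservation of energy only on the interval $[0,T]$, which in part (i) is arbitrarily long.

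\begin{thebibliography}{99}
\bibitem{CLZ} S.-N. Chow, W. Li and H. Zhou, \emph{A discrete Schr\"odinger equation via optimal transport on graphs}, J. Funct. Anal. 276 (2019), 2440--2469; arXiv:1705.07583.
\bibitem{CDZ} J. Cui, L. Dieci and H. Zhou, \emph{Time discretizations of Wasserstein--Hamiltonian flows}, arXiv:2006.09187.
\bibitem{CLiuZ} J. Cui, S. Liu and H. Zhou, \emph{Wasserstein Hamiltonian flow with common noise on graph}, arXiv:2204.01185.
\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{The $h$-principle and the equations of fluid dynamics}, arXiv:1111.2700.
\bibitem{FK} N. Filonov and P. Khodunov, \emph{Non-uniqueness of Leray--Hopf solutions for a dyadic model}, arXiv:2004.01074.
\bibitem{LLL} O. E. Lanford, J. L. Lebowitz and E. H. Lieb, \emph{Time evolution of infinite anharmonic systems}, J. Stat. Phys. 16 (1977), 453--461.
\bibitem{MS} P. Markowich and J. Sierra, \emph{Non-uniqueness of weak solutions of the quantum-hydrodynamic system}, arXiv:1805.04161.
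\bibitem{Nash} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. 63 (1956), 20--63.
\bibitem{Nelson} E. Nelson, \emph{Derivation of the Schr\"odinger equation from Newtonian mechanics}, Phys. Rev. 150 (1966), 1079--1085.
\bibitem{Orlicz} W. Orlicz, \emph{Zur Theorie der Differentialgleichung $y'=f(x,y)$}, Bull. Acad. Polon. Sci. S\'er. A (1932), 221--228.
\bibitem{Palasek} S. Palasek, \emph{Non-uniqueness in the Leray--Hopf class for a dyadic Navier--Stokes model}, arXiv:2407.06179.
\bibitem{SW} L. Sz\'ekelyhidi Jr. and E. Wiedemann, \emph{Young measures generated by ideal incompressible fluid flows}, Arch. Ration. Mech. Anal. 206 (2012), 333--366.
\bibitem{Tychonoff} A. Tychonoff, \emph{Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur}, Mat. Sb. 42 (1935), 199--216.
\bibitem{SQG} \emph{Uniqueness of Leray solutions to critical dissipative SQG for generic supercritical initial data}, preprint, arXiv:2612.15191.
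\end{thebibliography}
\end{document}
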